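\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\defsus}{\mathbf{Def}_{\mathrm{sus}}}
\newcommand{\Aut}{\underline{\mathrm{Aut}}}
\newcommand{\Isom}{\underline{\mathrm{Isom}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

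\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{setting}[lem]{Setting}

\newcommand{\unit}[1]{\par\vspace{.5em}\noindent\textbf{#1}}

\title{Tate-linearity via the perfection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Grammatica on the central leaves of $\calA_g$ over $\overline{\mathbb{F}}_p$. A smooth formal subvariety with $p$-adic monodromy in $U(\fb)$ lies in the Tate-linear formal variety $V(\fb)$, and Tate-linearity spreads from one point of a smooth connected subvariety to all the others. Both come from trivializing the $p$-divisible group over the perfection of the base. Neither proof uses prismatization, and the second one does not use monodromy groups.
\end{abstract}

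\tableofcontents

\section{Introduction}

Fix a prime $p$ and put $k=\overline{\mathbb{F}}_p$. At an ordinary point, the completion of $\calA_g$ is a formal torus by Serre--Tate theory, and its formal subtori are regarded as its linear subspaces. Chai and Oort found the corresponding notion at an arbitrary point $x\in\calA_g(k)$, where $\calA_g$ has to be replaced by the central leaf $C(x)$ (see \cite{CO,Ch24}, and \cite{DvH} for an independent approach). Let $\Y$ be the $p$-divisible group at $x$ and let $D$ be its rational Dieudonn\'e module. A Frobenius-stable Lie subalgebra $\fb\subseteq\End(D)$ with negative slopes determines both a unipotent group $U(\fb)\subseteq\GL(D)$ and a smooth formal variety $V(\fb)$ of deformations of $\Y$. The varieties $V(\fb)$ are called Tate-linear, and $C(x)^{/x}$ is one of them.

The two objects are related through the isocrystal $\calM$ of the universal $p$-divisible group. In their proof of the Hecke orbit conjecture, D'Addezio--van Hoften showed that the monodromy group $G(\calM_{V(\fb)})$ is contained in $U(\fb)$ \cite[Theorem 6.1.1]{DvH}. Grammatica \cite{Gr} recently obtained the three statements below, and the purpose of this paper is to prove them more simply. The first is a converse to the bound of D'Addezio--van Hoften.

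\begin{thm}[Theorem \ref{main}]\label{intro-main}
If a smooth formal subvariety $S\subseteq C(x)^{/x}$ satisfies $G(\calM_S)\subseteq U(\fb)$, then it is contained in $V(\fb)$.
\end{thm}

It follows that their bound is attained.

\begin{prop}[Proposition \ref{equality}]\label{intro-equality}
The subgroups $G(\calM_{V(\fb)})$ and $U(\fb)$ of $\GL(D)$ coincide.
\end{prop}

The third statement settles \cite[Question 7.4]{Ch24}. Its ordinary case is due to Chai \cite[5.3]{Ch03}.

\begin{thm}[Theorem \ref{rigidity}]\label{intro-rigidity}
Let $Z$ be a smooth connected locally closed subvariety of a central leaf of $\calA_g$. Then $Z^{/y}$ is Tate-linear either for every $y\in Z(k)$ or for none.
\end{thm}

As far as we know, the only earlier proofs in this generality are those of \cite{Gr}. There, $\calM$ is described by a representation of the prismatization of a group of automorphisms of $\Y$. A drop in monodromy is detected by a primitive element in the Hopf algebra of this prismatization, the primitive element is converted into equations for $S$, and Theorem \ref{intro-main} follows by induction on $\fb$. Theorem \ref{intro-rigidity} is then deduced with the help of the local monodromy theorem \cite[Theorem 3.4.4]{DvH}. Our proofs of the two theorems need none of these steps. We keep only the foundations of the subject, recalled in Section \ref{background}, and we use no result of \cite{Gr}.

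\unit{An idea of the proof.} Write $S=\Spf(A)$, let $\fm$ be the maximal ideal of $A$ and let $P$ be its perfection. The universal $p$-divisible group $\X$ has a canonical trivialization $\varphi:\X_P\simeq\Y_P$. Over $P/\fm P$ the group $\X$ is already constant, so $\varphi$ reduces to an automorphism $u_1$ of $\Y$. By rigidity of quasi-isogenies, $S$ lies in $V(\fb)$ as soon as the matrix of $u_1$ lies in $U(\fb)$. Now Frobenius forces every horizontal tensor of $\calM_S$ to be constant in the trivialization $\varphi$, so that $u_1$ fixes all these tensors. A unipotent group is determined by the tensors it fixes, and Theorem \ref{intro-main} follows.

For Theorem \ref{intro-rigidity}, observe that $\varphi$ also exists on the perfection of the universal cover of an affine open subset of $Z$. The automorphisms $u_1$ attached to the various points are the fibres of a single automorphism $c$ over $P\otimes_AP$, namely the descent datum of $\X$. Whether the completion at a point lies in $V(\fb)$ can be read from $c$ alone, so it does not depend on the point.

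Several ideas here are borrowed. Trivializing over the perfection is the principle behind the perfect Igusa varieties of Caraiani--Scholze \cite[\S4.3]{CS}, see also \cite{OZ}. The study of $V(\fb)$ through torsors comes from \cite{Ch24,DvH}, and both the cover of $V(\fb)$ by its perfection and the comparison of unipotent groups through their invariants are used in \cite{DvH,Gr}. The automorphism $c$ is a noncommutative version of Chai's global canonical coordinates \cite{Ch03}, and it plays the role that they play in the ordinary case.

\unit{Organization of the paper.} Section \ref{background} collects the definitions and the standard facts we rely on. Section \ref{perfection} constructs $\varphi$ and gives a criterion for lying in $V(\fb)$. The three statements above are proved in Section \ref{proofs}.

\unit{Notation and conventions.} (1) From now on $k$ is any perfect field of characteristic $p$. We put $K=W(k)[1/p]$, and $\sigma$ is the Witt vector Frobenius. Sheaves and torsors refer to the fpqc topology. The completion of $Z$ at $y$ is $Z^{/y}$.

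(2) For a semiperfect $k$-algebra $R$ we put $\B(R)=\mathbb{A}_{\mathrm{cris}}(R)[1/p]$. If $R$ is perfect, this is $W(R)[1/p]$.

(3) The letter $\D$ denotes the covariant Dieudonn\'e functor with $p$ inverted, normalized to have slopes in $[-1,0]$. Over a semiperfect ring $R$ we regard its values as $\B(R)$-modules with a Frobenius $F$.

\section{Tate-linear formal varieties}\label{background}

Nothing in this section is new. We fix a $p$-divisible group $\Y$ over $k$ and put $D=\D(\Y)$.

\subsection{Sustained deformations}

The following facts are due to Chai--Oort \cite{CO,Ch24}; see also \cite[\S4.1 and 5.4.6]{DvH}. The group scheme $\Aut(\Y)$ is a projective limit $\varprojlim\Gamma_i$ of finite group schemes over $k$. Its identity component $N=\varprojlim\Gamma_i^\circ$ has as $R$-points the automorphisms of $\Y_R$ which are the identity over $R_{\mathrm{red}}$. We write $\tN(R)$ for the group of self-quasi-isogenies of $\Y_R$ with the same property.

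A $p$-divisible group $\X$ over a $k$-scheme is \emph{sustained} (modeled on $\Y$) if each $\Isom(\X[p^i],\Y[p^i])$ is faithfully flat over the base. In this case $\Isom(\X,\Y)$ is an $\Aut(\Y)$-torsor. Let $\defsus(\Y)(R)$ be the set of isomorphism classes of pairs $(\X,\rho)$, with $\X$ sustained over $R$ and $\rho:\Y_R\to\X$ a quasi-isogeny which is an isomorphism over $R_{\mathrm{red}}$. The functor $\defsus(\Y)$ is a smooth closed formal subscheme of the deformation space of $\Y$. It receives the map
\[
\pi:\tN\to\defsus(\Y),\qquad u\mapsto(\Y_R,u),
\]
and by definition $\pi(u)=\pi(u')$ if and only if $u\in N(R)\,u'$.

When $k$ is algebraically closed, the universal $p$-divisible group $\X$ on a central leaf $C\subseteq\calA_g$ is sustained, modeled on its fibre at any $k$-point. The Serre--Tate theorem then gives closed immersions $C^{/y}\subseteq\defsus(\X_y)$ for all $y\in C(k)$.

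\subsection{Dieudonn\'e--Lie algebras}

The universal cover of a $p$-divisible group $\calH$ is the sheaf $\tH(R)=\Hom_R(\mathbb{Q}_p/\mathbb{Z}_p,\calH_R)[1/p]$. We take for $\calH$ the connected part of the internal Hom $p$-divisible group of $\Y$, for which
\[
\tH(R)=\{f\in\End(\Y_R)[1/p]\ :\ f=0\text{ over }R_{\mathrm{red}}\}.
\]
The isocrystal $\D(\calH)$ is the part $\fa\subseteq\End(D)$ of negative slopes \cite[\S4.1]{CS}. The elements of $\tH(R)$ are nilpotent, and $\exp:\tH\to\tN$ is an isomorphism of formal schemes with inverse $\log$ \cite[4.1.9]{DvH}.

A \emph{Dieudonn\'e--Lie subalgebra} is an $F$-stable Lie $K$-subalgebra $\fb\subseteq\fa$. It is the Lie algebra of the unipotent group $U(\fb)=\exp(\fb)\subseteq\GL(D)$, and it is the isocrystal of a $p$-divisible subgroup $\calH_\fb\subseteq\calH$. By \cite[4.3.1]{DvH}, the formulas
\[
\tN_\fb=\exp(\tH_\fb),\qquad N_\fb=\tN_\fb\cap N=\tN_\fb\cap\Aut(\Y)
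\]
define closed subgroups of $\tN$ and of $\Aut(\Y)$ respectively.

\begin{defn}
We denote by $V(\fb)$ the image sheaf $\pi(\tN_\fb)\subseteq\defsus(\Y)$, which is the quotient of $\tN_\fb$ by $N_\fb$. The subsheaves so obtained are called \emph{Tate-linear}.
\end{defn}

Each $V(\fb)$ is a closed formal subscheme, isomorphic to the formal spectrum of a power series ring over $k$ \cite[Proposition 3.1]{Ch24}. We will test membership in $\tN_\fb$ in two ways.

\begin{lem}\label{tests}
Let $R$ be a $k$-algebra and let $u\in\tN(R)$.
\begin{enumerate}
\item[(1)] If $u$ lies in $\tN_\fb$ modulo a nilpotent ideal $I\subseteq R$, then $u\in\tN_\fb(R)$.
\item[(2)] If $R$ is the quotient of a perfect ring by a finitely generated ideal, then $u\in\tN_\fb(R)$ if and only if $\D(u)\in U(\fb)(\B(R))$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The universal cover of a $p$-divisible group has the same points in $R$ and in $R/I$ \cite[Proposition 3.1.3]{SW}. Apply this to $\calH_\fb\subseteq\calH$ and to $\log u$.

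(2) Over such a ring the Dieudonn\'e functor is fully faithful up to isogeny \cite[Theorem A]{SW}. Applied to maps out of $\mathbb{Q}_p/\mathbb{Z}_p$, this gives compatible identifications
\[
\tH(R)=(\fa\otimes_K\B(R))^{F=1},\qquad\tH_\fb(R)=(\fb\otimes_K\B(R))^{F=1}.
\]
The first one is $f\mapsto\D(f)$, since this is how $\D(\calH)$ is identified with $\fa$ \cite[Lemma 4.1.8 and its proof]{CS}. Hence $u\in\tN_\fb(R)$ if and only if $\D(\log u)=\log\D(u)$ lies in $\fb\otimes_K\B(R)$.
\end{proof}

\subsection{Monodromy groups}\label{monodromy}

Let $S=\Spf(A)$ be a smooth formal subscheme of $\defsus(\Y)$, so that $A\simeq k[\![t_1,\dots,t_d]\!]$. The universal $p$-divisible group on $S$ comes from a unique $p$-divisible group $\X$ on $\Spec(A)$ \cite[II.4.16]{Me}. This group is again sustained. Indeed, the finite type $A$-scheme $\Isom(\X[p^i],\Y[p^i])$ is faithfully flat modulo every power of the maximal ideal. By the local criterion of flatness, its local ring at a point of the closed fibre is faithfully flat over $A$. Thus $\X[p^i]$ and $\Y[p^i]$ are locally isomorphic.

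Let $\calM_S=\D(\X)$. Isocrystals on $\Spec(A)$ form a Tannakian category over $K$ \cite[Corollary 3.3.3]{Dr}, and $G(\calM_S)\subseteq\GL(D)$ is the Tannaka group of $\calM_S$ at the closed point. A \emph{tensor space} is a space $E=D^{\otimes r}\otimes(D^\vee)^{\otimes r'}$. If $\calE$ is the $F$-isocrystal built in the same way from $\calM_S$, then by Tannakian duality, passing to the closed fibre is a bijection
\begin{equation}\label{sections}
H^0(\calE):=\Hom(\mathbf{1},\calE)\xrightarrow{\ \sim\ }E^{G(\calM_S)}.
\end{equation}
Here $\Hom$ is taken in isocrystals, so $H^0(\calE)$ carries a $\sigma$-linear Frobenius $F$. Finally, we recall a form of Chevalley's theorem \cite[Proposition 3.1(c)]{De}: a unipotent subgroup $U\subseteq\GL(D)$, having no nontrivial characters, is the pointwise stabilizer of the spaces $E^U$, where $E$ runs through all tensor spaces.

\section{Sustained $p$-divisible groups over the perfection}\label{perfection}

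We treat the local and the global situation together. Write $t=(t_1,\dots,t_d)$.

\begin{setting}\label{setting}
The ring $A$ is of one of the following two kinds.
\begin{itemize}
\item \emph{Local case:} $A=k[\![t]\!]$.
\item \emph{Global case:} $k$ is algebraically closed and $A$ is the universal cover of a domain $A_0$ which is \'etale over $k[t]$. That is, $A$ is the union of the finite \'etale $A_0$-algebras $A_j$ inside a separable closure of $\mathrm{Frac}(A_0)$.
\end{itemize}
Let $\X$ be a sustained $p$-divisible group over $A$, and put
\[
P=A_{\mathrm{perf}}=A\otimes_{k[t]}k[t^{1/p^\infty}],\qquad Q=P\otimes_AP.
\]
Both are free $A$-modules. Let $z:A\to k$ be a $k$-point, with kernel $\fm$. It extends uniquely to $P$, and after a translation we may assume that $z(t_i)=0$. Then
\[
A/\fm^n=k[t]/(t)^n,\qquad P_n:=P/\fm^nP=k[t^{1/p^\infty}]/(t)^n.
\]
In particular $(P_n)_{\mathrm{red}}=k$, and $\varprojlim P_n=k[\![t^{1/p^\infty}]\!]$ is perfect, hence reduced. We also have $\bigcap_n\fm^n=0$. In the global case, this is Krull's theorem for the Noetherian domains $A_j$, because $A_j/(\fm\cap A_j)^n=A/\fm^n$.
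\end{setting}

\subsection{The trivialization}

\begin{lem}\label{trivialization}
Every isomorphism $\X_z\simeq\Y$ extends uniquely to an isomorphism $\varphi:\X_P\simeq\Y_P$.
\end{lem}
\begin{proof}
The torsor $\Isom(\X,\Y)$ is the limit of the induced $\Gamma_i$-torsors $T_i$. The quotient $\overline{T}_i$ of $T_i$ by $\Gamma_i^\circ$ is finite \'etale over $A$. The map $T_i\to\overline{T}_i$ is a universal homeomorphism, so it is bijective on points with values in a perfect ring. Therefore
\[
T_i(P)=\overline{T}_i(P)=\overline{T}_i(A)=\overline{T}_i(k)=T_i(k),
\]
where points are taken over $A$. The second equality is the topological invariance of the \'etale site, and the third holds because $A$ is either henselian or simply connected. Now pass to the limit over $i$.
\end{proof}

Fix an isomorphism $\varphi:\X_P\simeq\Y_P$. Its two pullbacks to $Q$ differ by the automorphism
\[
c=p_1^*\varphi\circ(p_2^*\varphi)^{-1}\in\Aut(\Y)(Q),
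\]
which does not involve the point $z$. By rigidity of quasi-isogenies \cite[Lemma 1.1.3]{Ka}, the isomorphism $\varphi_z^{-1}:\Y\to\X_z$ lifts uniquely to a quasi-isogeny $\rho_n:\Y_{A/\fm^n}\to\X_{A/\fm^n}$. The pairs $(\X_{A/\fm^n},\rho_n)$ define a morphism
\[
f_z:\varinjlim\Spec(A/\fm^n)\to\defsus(\Y).
\]
Over $P_n$ we can compose $\rho_n$ with $\varphi$, and we get compatible elements
\[
u_n=\varphi\circ\rho_n\in\tN(P_n).
\]
As $\varphi$ is an isomorphism from $(\X_{P_n},\rho_n)$ to $(\Y_{P_n},u_n)$, we have
\begin{equation}\label{lift}
\pi(u_n)=f_z|_{\Spec(P_n)}.
\end{equation}

\subsection{A criterion for lying in $V(\fb)$}

The preimage $\pi^{-1}(V(\fb))$ differs from $\tN_\fb$ only by nilpotents, in the following sense.

\begin{lem}\label{reduced}
Let $(R_n)$ be a projective system of $k$-algebras with reduced limit $R$. If $w_n\in\tN(R_n)$ are compatible elements with $\pi(w_n)\in V(\fb)(R_n)$ for all $n$, then $w_n\in\tN_\fb(R_n)$ for all $n$.
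\end{lem}
\begin{proof}
Let $H_i\subseteq\Gamma_i^\circ$ be the image of $N_\fb$. Since $N_\fb$ is closed in $N$, we have $N_\fb=\varprojlim H_i$. Locally on $\Spec(R_n)$ we can write $w_n=ah$ with $a\in N$ and $h\in\tN_\fb$, and $a$ is unique up to right multiplication by $N_\fb$. The classes of the elements $a$ therefore glue to an $R_n$-point of the finite local $k$-scheme $\Gamma_i^\circ/H_i$. As $n$ varies we obtain an $R$-point, which is the base point because $R$ is reduced. This holds for all $i$, so $a\in N_\fb$.
\end{proof}

\begin{prop}\label{criterion}
For a Dieudonn\'e--Lie subalgebra $\fb\subseteq\fa$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $f_z$ factors through $V(\fb)$;
\item[(b)] $u_1\in\tN_\fb(P_1)$;
\item[(c)] $c\in N_\fb(Q)$.
\end{enumerate}
In particular, if (a) holds for one $k$-point $z$ of $A$, then it holds for all of them.
\end{prop}
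\begin{proof}
(b)$\Rightarrow$(a). The kernel of $P_n\to P_1$ is nilpotent, so $u_n\in\tN_\fb(P_n)$ by Lemma \ref{tests}(1). Since $A/\fm^n\to P_n$ is faithfully flat, (a) follows from \eqref{lift}.

(a)$\Rightarrow$(c). By \eqref{lift} and Lemma \ref{reduced} we have $u_n\in\tN_\fb(P_n)$ for all $n$. The quasi-isogeny $\rho_n$ is defined over $A/\fm^n$, so its two pullbacks to $Q/\fm^nQ$ agree. Hence
\[
c\bmod\fm^nQ=p_1^*u_n\circ(p_2^*u_n)^{-1}
\]
lies in $\tN_\fb\cap\Aut(\Y)=N_\fb$. Thus every equation of the closed subscheme $N_\fb\subseteq\Aut(\Y)$ takes at $c$ a value in $\bigcap_n\fm^nQ$. This intersection is zero, because $Q$ is free over $A$.

(c)$\Rightarrow$(b). The map $\mathrm{id}\otimes z:Q\to P\otimes_Ak=P_1$ sends $c$ to $\varphi\circ\varphi_z^{-1}=u_1$.
\end{proof}

\section{Monodromy and rigidity}\label{proofs}

\subsection{Horizontal tensors}

Let $S=\Spf(A)$ and $\X$ be as in Subsection \ref{monodromy}. This is the local case of Setting \ref{setting}, with $\X_z=\Y$. We take the trivialization $\varphi$ with $\varphi_z=\mathrm{id}$, so that $f_z$ is the inclusion of $S$ in $\defsus(\Y)$.

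\begin{lem}\label{witt}
Let $L$ be a finite-dimensional $\sigma$-stable $K$-subspace of the kernel of $z:W(P)[1/p]\to K$. Then $L=0$.
\end{lem}
\begin{proof}
Otherwise $L$ contains some $w\in W(P)$ whose reduction $\bar w\in P$ is nonzero. The elements $\sigma^i(w)$ satisfy a linear relation $\sum\lambda_i\sigma^i(w)=0$, which we scale so that the $\lambda_i$ lie in $W(k)$ and are not all divisible by $p$. Modulo $p$ it reads $\sum\bar\lambda_i\bar w^{p^i}=0$. So $\bar w$ is a nonzero element of the domain $P$ which is algebraic over $k$, and hence a unit. This contradicts $z(\bar w)=0$.
\end{proof}

Let $E$ be a tensor space. For $s\in H^0(\calE)$ and a semiperfect $A$-algebra $R$, we denote by $s_R$ the value of $s$ over $\B(R)$. Its formation commutes with Frobenius and with base change in $R$.

\begin{lem}\label{tensors}
For every $v\in E^{G(\calM_S)}$, the automorphism $\D(u_1)$ fixes $v\otimes1\in E\otimes_K\B(P_1)$.
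\end{lem}
\begin{proof}
Consider the $K$-linear map
\[
\delta:H^0(\calE)\to E\otimes_KW(P)[1/p],\qquad\delta(s)=\D(\varphi)(s_P)-s_k\otimes1.
\]
Let $L\subseteq W(P)[1/p]$ be the span of its coefficients $\ell(\delta(s))$, for $\ell\in E^\vee$ and $s\in H^0(\calE)$. The space $L$ is finite-dimensional by \eqref{sections}, and it is killed by $z$ because $\varphi_z=\mathrm{id}$. It is $\sigma$-stable: as $\delta$ commutes with Frobenius, we have $\sigma(\ell(\delta(s)))=(F\ell)(\delta(Fs))$. Lemma \ref{witt} now gives $\delta=0$.

By \eqref{sections} there is an $s$ with $s_k=v$, and we have just seen that $\D(\varphi)(s_P)=v\otimes1$. Base change this equality to $P_1$. The map $A\to P_1$ factors through $k$, so $s_P$ becomes $v\otimes1$, while $\varphi$ becomes $u_1$.
\end{proof}

\subsection{Proofs of the main results}

\begin{thm}\label{main}
Let $\fb\subseteq\fa$ be a Dieudonn\'e--Lie subalgebra. Every smooth formal subscheme $S\subseteq\defsus(\Y)$ with $G(\calM_S)\subseteq U(\fb)$ is contained in $V(\fb)$.
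\end{thm}
\begin{proof}
A tensor fixed by $U(\fb)$ is fixed by $G(\calM_S)$, hence by $\D(u_1)$ according to Lemma \ref{tensors}. By Chevalley's theorem $\D(u_1)\in U(\fb)(\B(P_1))$. As $P_1=k[t^{1/p^\infty}]/(t)$, Lemma \ref{tests}(2) gives $u_1\in\tN_\fb(P_1)$. We conclude by the implication (b)$\Rightarrow$(a) of Proposition \ref{criterion}.
\end{proof}

The next statement is not needed for Theorem \ref{rigidity}. Its inclusion $\subseteq$ is \cite[Theorem 6.1.1]{DvH}, and we include a version of that descent argument because it now takes only a few lines.

\begin{prop}\label{equality}
We have $G(\calM_{V(\fb)})=U(\fb)$.
\end{prop}
\begin{proof}
Take $S=V(\fb)$ and put $G=G(\calM_S)$. Proposition \ref{criterion} gives $c\in N_\fb(Q)$. The ring $Q$ is the quotient of the perfect ring $P\otimes_kk[t^{1/p^\infty}]$ by the $d$ elements $t_i\otimes1-1\otimes t_i$, so $\D(c)\in U(\fb)(\B(Q))$ by Lemma \ref{tests}(2). Hence for $v\in E^{U(\fb)}$ the two pullbacks of $\D(\varphi)^{-1}(v\otimes1)$ to $Q$ agree. By \cite[Theorem 2.4.2]{Dr}, the sections of a crystal over $A$ are exactly its sections over $P$ whose two pullbacks to $Q$ agree. So $v=s_k$ for some $s\in H^0(\calE)$, and $G$ fixes $v$. By Chevalley's theorem $G\subseteq U(\fb)$.

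In particular $G$ is unipotent, so $\fc=\Lie(G)$ is the annihilator of the spaces $E^G$. These are $F$-stable by \eqref{sections}. Thus $\fc$ is a Dieudonn\'e--Lie subalgebra of $\fb$ with $G=U(\fc)$, and Theorem \ref{main} gives $V(\fb)\subseteq V(\fc)$. Now $\tN_\fb\simeq\tH_\fb$ is the formal spectrum of a perfect ring \cite[Proposition 3.1.3]{SW}. Lemma \ref{reduced}, applied to $\fc$ and to the universal point of $\tN_\fb$, shows that $\tN_\fb\subseteq\tN_\fc$. Therefore $\calH_\fb=\calH_\fc$ and $\fb=\fc$.
\end{proof}

The rigidity theorem needs only Section \ref{perfection}.

\begin{thm}\label{rigidity}
Assume that $k$ is algebraically closed, and let $Z$ be a smooth connected locally closed subvariety of a central leaf of $\calA_g$. Then $Z^{/y}\subseteq\defsus(\X_y)$ is Tate-linear either for every $y\in Z(k)$ or for none.
\end{thm}
\begin{proof}
Let $d=\dim Z$, and cover $Z$ by connected affine charts $\Spec(A_0)$ which are \'etale over $\mathbb{A}^d_k$ (open charts, or \'etale ones if $\calA_g$ is a stack). As $Z$ is irreducible, any two charts have a $k$-point of $Z$ in common. It is therefore enough to treat $Z=\Spec(A_0)$.

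Let $A$ be the universal cover of $A_0$ and let $\Y$ be the fibre of $\X$ at some $k$-point. We are in the global case of Setting \ref{setting}, and we fix one trivialization $\varphi$ by Lemma \ref{trivialization}. Each $y\in Z(k)$ lifts to a $k$-point $z$ of $A$, and $f_z$ is the closed immersion
\[
Z^{/y}\subseteq\defsus(\X_y)\simeq\defsus(\Y).
\]
The last isomorphism is induced by $\varphi_z:\X_y\simeq\Y$, so it preserves Tate-linearity.

Suppose that $Z^{/y}$ is Tate-linear. Then $f_z$ identifies it with some $V(\fb)$, which must have dimension $d$. Let $y'\in Z(k)$ be another point, with a lift $z'$. By Proposition \ref{criterion}, $f_{z'}$ is a closed immersion $Z^{/y'}\to V(\fb)$. Both sides are formal spectra of power series rings in $d$ variables, so it is an isomorphism. Hence $Z^{/y'}$ is Tate-linear.
\end{proof}

\end{document}
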